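\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PC}{\mathrm{PC}}

\title{Discontinuity of straightening for real multimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Renormalization windows of real polynomials look like copies of a model parameter space. In the real cubic plane, they include Milnor's swallow, arch and product configurations. For polynomials of any degree with real critical points, we prove that no continuous map between a window and its model preserves the kneading data, unless the window is of disjoint type. In particular, real straightening is discontinuous on swallows and arches. The reason is a rigidity theorem: two families with the same kneading data are analytically conjugate at every transversal Misiurewicz parameter where two critical points interact. It also follows that the hybrid lamination of Avila, Lyubich and de Melo does not extend to multimodal maps.
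\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S1}

This article compares the bifurcation diagrams of different families of real multimodal maps. Let $P$ be a real polynomial of degree $d\geq3$ with real simple critical points. Suppose that these points lie in a few short intervals which iterates of $P$ send into one another. The induced map on these intervals is a \emph{renormalization} of $P$, and the polynomials that are renormalizable in the same way form a \emph{window} $\W$. The maps of the same shape whose branches are polynomials of the least possible degree form the \emph{model} $\M$ of the window; see \S\ref{S2.3} for details.

A map between $\W$ and $\M$ is \emph{kneading-preserving} if the renormalization and the corresponding model map always have the same critical itineraries. The basic example is the real form of the straightening map of Douady and Hubbard \cite{DH85,IK12}.

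\begin{question}\label{question}
Is there a continuous kneading-preserving map between a window and its model?
\end{question}

A window is of \emph{disjoint type} if each interval contains one critical point and returns to itself. The renormalization then consists of independent unimodal maps, and straightening is continuous by the theorem on quadratic-like families in \cite{DH85}. We show that the answer is negative in every other case.

\begin{theorem}\label{main}
Let $\W$ be a window of real polynomials of any degree $d\geq3$ which is not of disjoint type, and let $\M$ be its model. There is no continuous kneading-preserving map $\W\to\M$, and there is none $\M\to\W$. In particular, the real straightening map is discontinuous on every such window on which it is defined.
\end{theorem}

For $d=3$, a window with two intervals is one of the configurations described by Milnor \cite{Mil92}. It is a \emph{swallow} if the intervals are exchanged, an \emph{arch} if one is captured by the other, and a \emph{product} if each returns to itself. The model of a swallow is the biquadratic family $(x^2+a)^2+b$. By Theorem \ref{main}, no swallow and no arch is a dynamically homeomorphic copy of its model.

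The theorem comes from a rigidity property that has nothing to do with polynomials. In its statement, $\Sc$ is a class of real-analytic multimodal maps with negative Schwarzian derivative, $\PC(f)$ is the post-critical set, and $\Lambda^+$ is the set of parameters for which $f_\lambda\in\Sc$. The remaining terms are defined in \S\ref{S2}.

\begin{theorem}\label{rigidity}
Let $f_0\in\Sc$ be a Misiurewicz map with two critical points that interact on a transitive cycle of intervals $X$, and let $\{f_\lambda\}$ be a transversal unfolding of $f_0$. Let $\{g_\lambda\}_{\lambda\in\Lambda^+}$ be a $C^2$-continuous family in $\Sc$ such that $f_\lambda$ and $g_\lambda$ have the same kneading data for every $\lambda$. Then the conjugacy between $f_0$ and $g_0$ is real-analytic, with non-zero derivative, on $X\setminus\PC(f_0)$.
\end{theorem}

So the bifurcation diagram near $f_0$, labelled by kneading data, determines infinitely many multipliers of $f_0$. This has consequences for the space of all maps. Fix a complex neighborhood of $[-1,1]$, and let $\mathcal A$ consist of the maps of $[-1,1]$ in $\Sc$ that are bounded and holomorphic there, with the supremum norm.

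\begin{corollary}\label{lamination}
Let $f_0\in\mathcal A$ be a Misiurewicz map with two interacting critical points, and let $\mathcal V$ be a neighborhood of $f_0$ in $\mathcal A$.
\begin{enumerate}
\item There is no homeomorphism $\mathcal V\cong\mathcal T\times\mathcal L$ such that each plaque $\{t\}\times\mathcal L$ lies in one conjugacy class and the plaque through $f_0$ is a neighborhood of $f_0$ in its class.
\item One cannot assign to each $f\in\mathcal V$, continuously in $f$, a model polynomial with the same kneading data.
\end{enumerate}
\end{corollary}

Conjugacies here are increasing homeomorphisms. All cycles of $f_0$ are repelling, so its conjugacy class is also its hybrid class. Part (1) therefore says that hybrid classes do not laminate any neighborhood of $f_0$.

\textbf{Motivation.}
Swallows, also called shrimps, are among the most familiar shapes in two-parameter bifurcation diagrams \cite{Mil92,Gal93}. Numerically they are close to linear images of the model \cite{HGGYK99}. Theorem \ref{main} shows that, for real cubics, this resemblance is never an exact equivalence.

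In the complex setting, Douady and Hubbard \cite{DH85} used parabolic implosion to construct a cubic-like family with discontinuous straightening. Epstein, in unpublished work, and Inou \cite{Ino09} found discontinuities in the parameter spaces of polynomials. Inou proved that they occur for every renormalization which is not of disjoint type, and he asked whether they can occur in real polynomial families. Inou and Mukherjee \cite{IM22} showed that they can, for the tricorn-like sets of real cubics. Those cubics have complex conjugate critical points and are monotone on the real line. As explained in \cite{IM22}, the proof in \cite{Ino09} uses complex two-dimensional bifurcations and does not apply to real parameter planes. To our knowledge, the case of real critical points, which is the case of interval dynamics, had remained open. Moreover, these results concern the straightening map alone, while Theorem \ref{main} excludes every continuous kneading-preserving map.

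Avila, Lyubich and de Melo \cite{ALM03} proved that the hybrid classes of quasiquadratic unimodal maps laminate a neighborhood of every non-parabolic map. Clark and van Strien \cite{CvS23} proved that multimodal classes are analytic manifolds. Near a map with only hyperbolic cycles they obtained a \emph{partial lamination}: nearby maps in one class are joined by a short path in that class. They also announced that this structure fails near parabolic maps. Corollary \ref{lamination} shows that their partial lamination cannot be improved to a local product structure, even at maps whose cycles are all repelling.

The plan of our proof is due to Inou \cite{Ino09}: send two nearly equal critical orbits through a parabolic gate, compare multipliers, and then extend an analytic conjugacy by \cite{Ino11}. His comparison uses the conformality of hybrid conjugacies on parabolic basins. We have only itineraries, and we make all perturbations on the real line. What survives is a ratio of Lyapunov exponents, an invariant of the kind introduced by Palis \cite{Pal78}. Saddle-nodes are known sources of moduli \cite{NPT83}, and real saddle-nodes attracting two critical points were used in \cite{BvS13} to study isentropes. The passage from multipliers to a smooth conjugacy follows a classical pattern; compare \cite{SS85,MdM99}.

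\textbf{Outline.}
In \S\ref{S2} we define the maps, their unfoldings and the windows. The core of the paper is \S\ref{S3}, where we prove that the Lyapunov exponents of corresponding cycles are proportional. In \S\ref{S4} we deduce Theorem \ref{rigidity} and specialize it to polynomials. Theorem \ref{main} and Corollary \ref{lamination} are proved in \S\ref{S5}, and \S\ref{S6} records what is left open.

\textbf{Notation and terminology.}
A \emph{lap} is a maximal interval of monotonicity. A point is \emph{precritical} if its orbit contains a critical point, and $\PC(f)$ is the union of the forward orbits of the critical values. The \emph{Lyapunov exponent} of a cycle $A$ of period $p$ is $\chi_f(A)=\frac1p\log|(f^p)'(a)|$, where $a\in A$. We write $x\asymp y$ if $x/y$ lies between two positive constants.

\section{Multimodal maps and their windows}\label{S2}

This section fixes the setting and collects the known results that we use.

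\subsection{Misiurewicz maps}\label{S2.1}
Let $\I$ be a finite disjoint union of copies of $[-1,1]$. The class $\Sc$ consists of the real-analytic maps $f:\I\to\I$ with the following properties:
\begin{itemize}
\item $f(\partial\I)\subset\partial\I$, and the periodic points in $\partial\I$ are repelling;
\item the critical points are interior and non-degenerate, and each component of $\I$ contains at least one;
\item the Schwarzian derivative of $f$ is negative.
\end{itemize}
The \emph{shape} of $f$ records its action on the components of $\I$ and the number and orientations of its laps. The \emph{address} of a point is the critical point equal to it, or else the lap containing it. Its \emph{itinerary} is the sequence of addresses along its orbit. Two maps have the \emph{same kneading data} if they have the same shape and corresponding critical points have the same itineraries.

We call $f\in\Sc$ \emph{Misiurewicz} if every critical orbit lands on a repelling cycle and $\PC(f)$ contains no critical point. A \emph{transitive cycle of intervals} is a finite union $X=f(X)$ of compact intervals such that the forward images of any non-degenerate subinterval of $X$ cover $X$. Two distinct critical points $c_1,c_2$ \emph{interact on $X$} if $c_1\in X$ and the orbit of $c_2$ meets $X$.

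\begin{lemma}\label{basic}
Let $f\in\Sc$ be Misiurewicz.
\begin{enumerate}
\item All cycles of $f$ are repelling, the precritical points are dense, and the maximal length of a lap of $f^n$ tends to zero.
\item If $g\in\Sc$ has the same kneading data, then $g$ is Misiurewicz and is conjugate to $f$ by a unique increasing homeomorphism that preserves itineraries.
\item If $X$ is a transitive cycle of intervals, then $\partial X\subset\PC(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Singer's theorem and the absence of wandering intervals \cite[\S II.6 and Ch.~IV]{dMvS93}.

By the minimum principle, a non-repelling cycle of $g$ either contains a critical point or makes a one-sided itinerary of some critical point periodic. The same would then be true of the itineraries of $f$. Since these determine points by (1), $f$ would have a periodic critical point, which it does not. So itineraries determine points for $g$ as well, and (2) follows from \cite[\S II.3]{dMvS93}.

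A point of $\partial X$ is the image of an interior point of $X$ under some iterate. That iterate cannot be a local diffeomorphism at this point, which gives (3).
\end{proof}

\subsection{Transversal unfoldings}\label{S2.2}
An \emph{unfolding} of a Misiurewicz map $f_0$ is a real-analytic family $f_\lambda$ with $f_\lambda(\partial\I)\subset\partial\I$. Here $\lambda$ ranges over a small neighborhood $\Lambda$ of $0$ in a Euclidean space, and the maps are defined on a neighborhood of $\I$ in the corresponding union of lines. Critical values may leave $\I$, so we put $\Lambda^+=\{\lambda: f_\lambda\in\Sc\}$.

For each critical point $c$, fix $k_c\geq1$ such that $y_c=f_0^{k_c}(c)$ is periodic. Both $c$ and $y_c$ move analytically with $\lambda$. The unfolding is \emph{transversal} if the functions
\[
u_c(\lambda)=f_\lambda^{k_c}(c(\lambda))-y_c(\lambda)
\]
have linearly independent differentials at $0$.

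A small parameter $\lambda$ belongs to $\Lambda^+$ as soon as
\begin{equation}\label{inside}
f_\lambda^{k_c}(c(\lambda))\in\I\quad\text{for every critical point }c.
\end{equation}
Indeed, only the critical values need to be checked. If $f_0(c)$ is an interior point, there is nothing to prove. If $f_0(c)\in\partial\I$, then near this point $f_\lambda^{k_c-1}$ is a diffeomorphism that preserves the inside and the outside of $\I$.

\subsection{Windows and models}\label{S2.3}
Let $P$ be a centered real polynomial of degree $d\geq3$, with leading coefficient $\pm1$ and real simple critical points. A \emph{renormalization} of $P$ consists of compact intervals $I_1,\dots,I_q$ with disjoint interiors, integers $m_i\geq1$, and a self-map $\tau$ of $\{1,\dots,q\}$, subject to three conditions.
\begin{itemize}
\item Every critical point of $P$ is interior to some $I_i$.
\item $P^{m_i-1}$ maps an interval $\hat I_i\supset P(I_i)$ diffeomorphically onto $I_{\tau(i)}$, and the intervals $P^j(\hat I_i)$ with $0\leq j<m_i-1$ avoid the interiors of all the $I_k$.
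\item After each $I_i$ is identified with $[-1,1]$ by an increasing affine map, the map $\mathcal RP$ equal to $P^{m_i}$ on $I_i$ belongs to $\Sc$.
\end{itemize}
We exclude the trivial case $q=m_1=1$.

The \emph{combinatorics} of the renormalization consists of the shape of $P$, the data $\tau$ and $m_i$, the critical points in each $I_i$, and the laps of $P$ that contain the above intervals $P^j(\hat I_i)$. A \emph{window} $\W$ is the non-empty space of all polynomials equipped with a renormalization of given combinatorics. It is topologized by the coefficients and the endpoints of the intervals.

Let $\nu_i$ be the number of critical points in $I_i$. The \emph{model} $\M$ is the space of maps in $\Sc$ of the same shape as $\mathcal RP$ whose branch on the $i$-th component is a polynomial of degree $\nu_i+1$. The window is of \emph{disjoint type} if $\nu_i=1$ and $\tau(i)=i$ for all $i$.

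A map in $\Sc$ is \emph{full} if its critical values lie in $\partial\I$. A full map is Misiurewicz. By Lemma \ref{basic}(1), every subinterval is eventually mapped onto a whole component, so each periodic cycle of components is a transitive cycle of intervals. If the shape is not of disjoint type, then some such cycle receives two critical orbits. Hence \emph{a full map that is not of disjoint type has two interacting critical points}.

\begin{lemma}\label{corner}
Every window contains a polynomial $P_0$ whose renormalization is full, and the renormalizations of the polynomials near $P_0$ form a transversal unfolding of $\mathcal RP_0$. The model also contains a full map, of which it is a transversal unfolding.
\end{lemma}

\begin{proof}
Take $P\in\W$. Its critical orbits are bounded, so it restricts to a $(d-1)$-modal map of an interval. Change this map inside the $I_i$, keeping the turning points and the orientations, so that the induced map is linear on each lap and sends each lap onto a component. The new map is semiconjugate to a real polynomial $P_0$ of degree $d$ with $d-1$ turning points, by a monotone map that collapses only intervals on which all iterates are monotone \cite[\S\S II.4, II.6]{dMvS93}. The induced map is expanding, so none of the $I_i$ collapses. Their images give a full renormalization of $P_0$ with the required combinatorics. The boundary cycles are repelling because $P_0$ is post-critically finite and has no periodic critical point.

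The endpoints of the intervals land on repelling cycles without meeting a critical point. They therefore move analytically with the polynomial, and we obtain an unfolding whose parameters in $\Lambda^+$ lie in $\W$.

We now use the following transversality theorem \cite{Lev14,LSvS19}. Suppose that the critical points of a polynomial $P_0$ are simple, are not post-critical, and land on repelling periodic points $y_c=P_0^{k}(c)$. Then the $d-1$ functions $P\mapsto P^{k}(c(P))-y_c(P)$ have independent differentials at $P_0$, on the space of centered polynomials with fixed leading coefficient. Our functions $u_c$ are non-vanishing multiples of these.

In the model, take each branch to be plus or minus a Chebyshev polynomial. At this map, $du_c$ is a non-zero multiple of the differential of the critical value of $c$. An infinitesimal variation of the $i$-th branch that fixes its critical values and its values at $\pm1$ has $\nu_i+2$ zeros, so it vanishes. As the $i$-th branch has $\nu_i$ free coefficients, the $du_c$ are independent.
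\end{proof}

\section{Passing through a saddle-node}\label{S3}

Throughout this section we assume the hypotheses of Theorem \ref{rigidity}. Let $h$ be the conjugacy from $f_0$ to $g_0$ given by Lemma \ref{basic}. Our goal is the following statement.

\begin{proposition}\label{ratio}
The ratio $\chi_{g_0}(h(A))/\chi_{f_0}(A)$ is the same for all cycles $A\subset X\setminus\PC(f_0)$.
\end{proposition}

Fix two such cycles $A_1,A_2$ and points $a_i\in A_i$. They persist in both families. We often drop the subscript $\lambda$, and we mark objects attached to $g_\lambda$ with a tilde. Thus the exponents are $\chi_i(\lambda)$ and $\tilde\chi_i(\lambda)$, and we must show that the continuous functions
\[
\theta_i(\lambda)=\tilde\chi_i(\lambda)/\chi_i(\lambda),\qquad i=1,2,
\]
agree at $0$.

\subsection{What the itineraries detect}\label{S3.1}
A \emph{marker} is a point whose $f_0$-orbit either reaches a critical point or lands on $A_1\cup A_2$. Consider its orbit up to the first critical point, or its whole orbit in the second case. By the implicit function theorem, a marker $z$ has a continuation $z(\lambda)$ for which this piece of orbit keeps its addresses. Likewise $h(z)$ has a continuation $\tilde z(\lambda)$.

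We shall use finitely many markers, together with their successive preimages under the local inverse branch at a repelling periodic point. A single neighborhood of $0$ serves for all of them, and we shrink $\Lambda$ accordingly.

\begin{lemma}\label{markers}
There are $\eta,C>0$ such that the following holds for all small $\lambda\in\Lambda^+$.
\begin{enumerate}
\item If $0<|x-a_i|<\eta$, then the itineraries of $x$ and $a_i$ first differ at a finite time $\nu$, and
\[
\bigl|\log|x-a_i|+\nu\chi_i\bigr|\leq C.
\]
The same is true for $g$.
\item Let $c$ be a critical point and $z$ one of our markers. Then $f^k(c)$ lies to the left of $z$, at $z$, or to the right of $z$ exactly when $g^k(\tilde c)$ is in the same position relative to $\tilde z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p$ be twice the period of $a_i$. For a large multiple $k$ of $p$, the lap $D$ of $f_0^k$ containing $a_i$ is so short that $f_0^p$ is expanding on it. This persists for small $\lambda$. The lap of $f^{k+jp}$ containing $a_i$ is the image of $D$ under the $j$-th iterate of the local inverse branch. By bounded distortion, both of its endpoints are at distance $\asymp e^{-jp\chi_i}$ from $a_i$, uniformly in $j$ and $\lambda$. Its interior consists of the points that share their first $k+jp$ addresses with $a_i$. This proves (1). The argument uses only $C^2$ bounds, so it applies to $g$.

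The order of two points in one component is determined by their itineraries up to the first difference. If the itinerary of $f^k(c)$ agrees with that of $z$ until $z$ reaches a critical point, then $f^k(c)=z$. If $z$ lands on $A_i$ and the two itineraries agree forever, then $f^k(c)=z$ by (1). The same holds for $g$, and (2) follows.
\end{proof}

\subsection{A saddle-node with two colliding critical orbits}\label{S3.2}
Let $c_1,c_2$ be the interacting critical points, and abbreviate $k_{c_i},y_{c_i},u_{c_i}$ to $k_i,y_i,u_i$. Both $y_1$ and $y_2$ lie in $X$. By transversality, we may restrict $\lambda$ to an analytic surface through $0$ on which $(u_1,u_2)$ are coordinates and all other $u_c$ vanish.

Choose an interval $J=[a,b]\subset X\setminus\PC(f_0)$ with precritical endpoints, such that $c_1$ is interior to $J$ and is the only critical point of $f_0^{k_1}$ in $J$. Preimages of $c_1$ are dense in $X$. They are not critical points of the corresponding iterates, because $c_1\notin\PC(f_0)$. We may therefore choose:
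\begin{itemize}
\item an interval $J_0$, very close to $y_1$, that an iterate maps diffeomorphically onto $J$;
\item a preimage $w_0$ of $c_1$ very close to $y_2$.
\end{itemize}
Pull them back repeatedly by the local inverse branches at $y_1$ and $y_2$, using even multiples of the periods. We obtain intervals $J_n\to y_1$ and markers $w_n\to y_2$, together with diffeomorphisms
\[
f^{t_n}:J_n\to J
\]
and local diffeomorphisms $f^{s_n}$ taking $w_n$ to $c_1$. All these objects persist on a fixed neighborhood of $0$, and so do their counterparts for $g$. The orientation of $f^{t_n}|_{J_n}$ does not depend on $n$.

Put
\[
R=f^{k_1+t_n},\qquad m=k_2+s_n.
\]
If $f^{k_1}(c_1)$ is interior to $J_n$, then $c_1$ is a non-degenerate critical point of $R$. Reversing the orientation of the component that contains $c_1$ if necessary, we assume that it is a minimum. For large $n$, the set
\begin{equation}\label{K}
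K=\{x\in[c_1,b]: f^{k_1}(x)\in J_n\}
\end{equation}
is then an interval $[c_1,e]$. It is mapped by $R$ increasingly onto $[R(c_1),b]$, and $R'>0$ on $(c_1,e]$. By Lemma \ref{markers}(2), $g^{k_1}(\tilde c_1)$ is interior to $\tilde J_n$, so $\tilde R$ and $\tilde K=[\tilde c_1,\tilde e]$ have the same properties.

For $i=1,2$, fix a marker $z_i\in(c_1,b)$, independent of $n$, that is a preimage of $a_i$. The lengths of $K$ and $\tilde K$ tend to zero as $n\to\infty$. So for large $n$ the differences $z_i-e$ and $\tilde z_i-\tilde e$ are bounded below by a positive constant.

Call a parameter \emph{$i$-landing} if $f^{k_1}(c_1)$ is interior to $J_n$ and, for some $N$,
\[
c_1<R(c_1)<\dots<R^{N-1}(c_1)\ \text{ lie in }K,\qquad R^N(c_1)=z_i.
\]

\begin{lemma}\label{saddle}
For every large $n$ there are parameters $\lambda_j\to\lambda_*$ in $\Lambda^+$ with the following properties.
\begin{enumerate}
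\item The relation $f^m(c_2)=c_1$ holds at $\lambda_*$, but at no $\lambda_j$.
\item At $\lambda_*$, the point $f^{k_1}(c_1)$ is interior to $J_n$, and $c_1<R(c_1)<e$.
\item For $i=1,2$, each $\lambda_j$ is a limit of $i$-landing parameters in $\Lambda^+$.
\end{enumerate}
Moreover, $\lambda_*\to0$ as $n\to\infty$.
\end{lemma}

\begin{proof}
The functions $w_n(\lambda)$ extend holomorphically to a fixed complex neighborhood of $0$, where they converge uniformly to $y_2(\lambda)$. Hence
\[
r(\lambda)=f^{k_2}(c_2)-w_n
\]
is $C^1$-close to $u_2$ for large $n$, and $(u_1,r)$ are coordinates on a square of fixed size. Fix such an $n$, and consider only very small values of $r$. Then $f^{k_2}(c_2)\in\I$, and $f^m(c_2)=c_1$ if and only if $r=0$.

As $u_1$ varies with $r$ fixed, the point $f^{k_1}(c_1)=y_1+u_1$ crosses $J_n$. So there is a compact segment $\Sigma_r$, with $r$ constant, along which $f^{k_1}(c_1)\in J_n$ and $R(c_1)$ runs from $c_1$ to $z_1$ within $[c_1,z_1]$. These segments lie in $\Lambda^+$ by \eqref{inside}, and they tend to $0$ as $n\to\infty$. On them consider the continuous function
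\[
\mu(\lambda)=\min_{x\in K}\,(R(x)-x).
\]
It is negative whenever $R(c_1)=c_1$, because $R'(c_1)=0$. It is positive when $R(c_1)=z_1$, because $z_1>e$.

Choose $r_j\to0$ with $r_j\neq0$, and let $\lambda_j$ be the zero of $\mu$ on $\Sigma_{r_j}$ closest to the end where $R(c_1)=z_1$. After passing to a subsequence, $\lambda_j\to\lambda_*$. Property (1) is clear. At $\lambda_*$ and at every $\lambda_j$ we have $\mu=0$. So $R(c_1)>c_1$, and $R$ has a fixed point in $K$ that bounds the increasing orbit of $c_1$. This gives (2).

Near $\lambda_j$, let $x_i\in K$ be the point with $R(x_i)=z_i$. Since $z_i>e$, the fixed points of $R$ in $K$ lie to the left of $x_i$. On the adjacent part of $\Sigma_{r_j}$ where $\mu>0$, there is a first time $M(\lambda)$ at which $R^{M}(c_1)\geq x_i$. This time tends to infinity as $\lambda\to\lambda_j$. It is locally constant near any parameter where the inequality is strict. By connectedness, equality must occur at parameters arbitrarily close to $\lambda_j$. These parameters are $i$-landing, with $N=M+1$.
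\end{proof}

\subsection{Comparing the two families}\label{S3.3}
Fix a large $n$. For $\lambda\in\Lambda^+$ near $\lambda_*$, define
\[
\delta(\lambda)=R(f^m(c_2))-R(c_1),\qquad
\tilde\delta(\lambda)=\tilde R(g^m(\tilde c_2))-\tilde R(\tilde c_1).
\]
Both functions are continuous. They vanish at $\lambda_*$ by Lemma \ref{saddle}(1) and the equality of the kneading data. They are non-negative nearby, because $c_1$ and $\tilde c_1$ are strict local minima. Also $\delta(\lambda_j)>0$ for large $j$.

The next lemma says that the passage through the gate, however long it takes, changes the distance between the two critical orbits only by a bounded factor.

\begin{lemma}\label{distortion}
For every $i$-landing parameter in $\Lambda^+$ close enough to $\lambda_*$, there is a time $T$ such that
\begin{align*}
f^T(c_1)&=a_i, & |f^{T+m}(c_2)-a_i|&\asymp\delta,\\
g^T(\tilde c_1)&=\tilde a_i, & |g^{T+m}(\tilde c_2)-\tilde a_i|&\asymp\tilde\delta.
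\end{align*}
The constants may depend on $n$, but not on the parameter or on $N$.
\end{lemma}

\begin{proof}
Put $p_l=R^l(c_1)$ and $D_l=[p_l,p_{l+1}]$. At $\lambda_*$ we have $c_1<p_1<p_2$. Thus $p_1-c_1$ and $|D_1|$ are bounded below near $\lambda_*$, and $\log R'$ is uniformly bounded and uniformly Lipschitz on $[p_1,e]$.

The intervals $D_1,\dots,D_{N-2}$ lie in $[p_1,e]$ and have disjoint interiors. Summing the variation of $\log R'$ over them, we see that
\[
R^{N-2}:D_1\to D_{N-1}
\]
has uniformly bounded distortion. The interval $D_{N-1}$ contains $[e,z_i]$, so its length is bounded below too. Hence $(R^{N-2})'\asymp1$ on $D_1$.

For parameters close to $\lambda_*$, the point $R(f^m(c_2))=p_1+\delta$ lies in $D_1$. Its image under $R^{N-2}$ is therefore at distance $\asymp\delta$ from $p_{N-1}$. Now apply $R$ once more, followed by the fixed iterate that takes $z_i$ to $a_i$. On a neighborhood of $p_{N-1}$ of uniform size, this composition is a diffeomorphism with derivative $\asymp1$ in absolute value. This proves the assertions about $f$.

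For $g$, observe that membership in \eqref{K} is decided by comparisons with markers. By Lemma \ref{markers}(2), the points $\tilde p_0,\dots,\tilde p_{N-1}$ lie in $\tilde K$, with $\tilde p_1>\tilde p_0$, and $\tilde p_N=\tilde z_i$. They increase because $\tilde R$ is increasing on $\tilde K$. For the same reasons, $\tilde c_1<\tilde p_1<\tilde p_2$ at $\lambda_*$. Since $g_\lambda$ is $C^2$-continuous, the estimates above apply to $g$, with the same $N$ and $T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ratio}]
Consider an $i$-landing parameter close to $\lambda_*$ with $\delta>0$. Let $\nu$ be the first time at which the itineraries of $f^T(c_1)$ and $f^{T+m}(c_2)$ differ. This number is read from the kneading data, so it is the same for $g$. Lemmas \ref{markers}(1) and \ref{distortion} give $\tilde\delta>0$ and
\[
\log\delta=-\nu\chi_i+O(1),\qquad \log\tilde\delta=-\nu\tilde\chi_i+O(1).
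\]
Eliminating $\nu$, we obtain
\begin{equation}\label{key}
\bigl|\log\tilde\delta-\theta_i\log\delta\bigr|\leq C',
\end{equation}
where $C'$ does not depend on the parameter.

By Lemma \ref{saddle}(3) and continuity, \eqref{key} holds at $\lambda_j$ for all large $j$; in particular $\tilde\delta(\lambda_j)>0$. It holds there for \emph{both} values of $i$, with the same $\delta$ and $\tilde\delta$. Subtracting gives
\[
|\theta_1(\lambda_j)-\theta_2(\lambda_j)|\leq\frac{2C'}{|\log\delta(\lambda_j)|}.
\]
Since $\delta(\lambda_j)\to0$, we conclude that $\theta_1(\lambda_*)=\theta_2(\lambda_*)$. Letting $n\to\infty$ gives $\theta_1(0)=\theta_2(0)$.
\end{proof}

\section{From multipliers to an analytic conjugacy}\label{S4}

The families play no further role in this section, so we write $f=f_0$, $g=g_0$ and $\PC=\PC(f)$. We first show that the common ratio $\theta>0$ in Proposition \ref{ratio} equals $1$ and that $h$ is analytic. We then pass to the complex plane.

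\subsection{The real conjugacy}\label{S4.1}

\begin{proof}[Proof of Theorem \ref{rigidity}]
Being monotone, $h$ has a finite derivative almost everywhere. Choose $x\in X$ at which it does, and whose orbit avoids $\PC$. The finite set $\PC$ contains only repelling cycles, so the orbit of $x$ accumulates at some point outside $\PC$. By Lemma \ref{basic}(3), this point is interior to a compact interval $T$ that lies in the interior of a larger interval $\hat T\subset X\setminus\PC$. Replacing $x$ by a preimage, we may assume that $x$ is interior to $T$. Differentiability is preserved, since the relevant iterates of $f$ and $g$ are local diffeomorphisms.

Consider the infinitely many $n$ with $f^n(x)\in T$. Let $\phi_n$ be the inverse branch of $f^n$ on $\hat T$ that takes $f^n(x)$ to $x$. Let $\psi_n$ be the corresponding branch of $g^{-n}$, so that
\begin{equation}\label{branches}
h\circ\phi_n=\psi_n\circ h.
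\end{equation}
By the real Koebe principle \cite[\S IV.1]{dMvS93}, $|\phi_n''/\phi_n'|$ is uniformly bounded on $T$, and $|\psi_n''/\psi_n'|$ is uniformly bounded on $h(T)$.

The intervals $T_n=\phi_n(T)$ shrink to $x$. For large $n$ they lie in the interior of $T$, so each contains a fixed point of $f^n$. Its cycle $A$ lies in $X\setminus\PC$, and bounded distortion gives
\[
|T_n|\asymp e^{-n\chi_f(A)},\qquad |h(T_n)|\asymp e^{-n\theta\chi_f(A)}.
\]
Therefore
\[
h'(x)=\lim_{n}\frac{|h(T_n)|}{|T_n|},\qquad \frac{|h(T_n)|}{|T_n|}\asymp|T_n|^{\theta-1}.
\]
As $h'(x)$ is finite, $\theta\geq1$. The same argument for $h^{-1}$ gives $\theta\leq1$. Hence $\theta=1$ and $h'(x)>0$.

Along a subsequence, the rescaled branches $(\phi_n-x)/|T_n|$ and $(\psi_n-h(x))/|T_n|$ converge to $C^1$ diffeomorphisms $\phi$ on $T$ and $\psi$ on $h(T)$. By \eqref{branches} and the differentiability of $h$ at $x$,
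\[
\psi\circ h=h'(x)\,\phi.
\]
So $h$ is a $C^1$ diffeomorphism on $T$.

Take a periodic point interior to $T$. In analytic linearizing coordinates for $f$ and $g$, the map $h$ is differentiable at the origin and commutes with a scaling, so it is linear. Thus $h$ is an analytic diffeomorphism on some open subinterval of $X$. Every point of $X\setminus\PC$ is the image of a point of this subinterval under an iterate that is a local diffeomorphism there. The conjugacy equation completes the proof.
\end{proof}

\subsection{Polynomial branches}\label{S4.2}
We shall use the following theorem of Inou, in which the Julia sets of the restrictions need not be connected.

\begin{theorem}[\cite{Ino11}]\label{Inou}
Suppose that two polynomials $F$ and $G$ have analytically conjugate polynomial-like restrictions of degree at least two. Then there are non-constant polynomials $Q,\varphi_1,\varphi_2$ with $\varphi_1\circ Q=F\circ\varphi_1$ and $\varphi_2\circ Q=G\circ\varphi_2$. In particular, $\deg F=\deg G$.
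\end{theorem}

Let $I$ be the component of $\I$ containing $c_1$. It is periodic because $f(X)=X$; let $\ell$ be its period.

\begin{proposition}\label{degree}
In Theorem \ref{rigidity}, suppose that all branches of $f$ and $g$ are polynomials. Then the polynomials $F=f^\ell|_I$ and $G=g^\ell|_I$ have the same degree.
\end{proposition}

\begin{proof}
Choose $k$ such that $y=F^k(c_1)$ is periodic, and choose $p$ such that $y$ is fixed by $F^p$ with positive multiplier. The maps $F^k$ and $G^k$ have non-degenerate critical points at $c_1$ and $h(c_1)$. So $F^k$ folds a neighborhood of $c_1$ onto a one-sided neighborhood $Y\subset X$ of $y$.

Since $h$ is an analytic diffeomorphism near $c_1$, the identity $h\circ F^k=G^k\circ h$ shows that $h|_Y$ has a finite non-zero derivative at $y$. Consequently the multipliers at $y$ and $h(y)$ agree, and $h|_Y$ is linear in linearizing coordinates. It therefore extends to a univalent map $H$ on a complex neighborhood $V$ of $y$. We take $V$ to be a small round disk in the linearizing coordinate.

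By transitivity, there is a point $x\in V$, interior to $Y$, with $F^s(x)=c_1$ for some $s$. The map $F^{s+k}$ has local degree two at $x$ and sends nearby real points into $Y$. Let $V_j$ be the image of $V$ under the $j$-th iterate of the inverse branch of $F^p$ fixing $y$. For large $j$, the component $U$ of $F^{-(s+k)}(V_j)$ containing $x$ is a small disk, compactly contained in $V$. With $L=s+k+jp$, the map
\[
F^L:U\to V
\]
is polynomial-like of degree two.

Real points near $x$ lie in $Y$ and are sent into $Y$ by $F^L$. So $H\circ F^L=G^L\circ H$ at these points, and hence on all of $U$. Thus $G^L:H(U)\to H(V)$ is a polynomial-like map analytically conjugate to $F^L:U\to V$. Theorem \ref{Inou} gives $\deg F^L=\deg G^L$.
\end{proof}

\section{Straightening and laminations}\label{S5}

We now apply the preceding results, first to windows and then to spaces of analytic maps.

\subsection{Windows are not copies of their models}\label{S5.1}

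\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\Phi:\W\to\M$ is continuous and kneading-preserving. Let $P_0$ be as in Lemma \ref{corner}, and let $P_\lambda$ range over the nearby polynomials. Put
\[
f_\lambda=\mathcal RP_\lambda,\qquad g_\lambda=\Phi(P_\lambda)\quad(\lambda\in\Lambda^+).
\]
The map $f_0$ is full and not of disjoint type. It therefore has two critical points that interact on the union of the components indexed by some cycle $Z$ of $\tau$. The unfolding is transversal by Lemma \ref{corner}. Proposition \ref{degree} now gives
\begin{equation}\label{degrees}
\prod_{i\in Z}d^{\,m_i}=\prod_{i\in Z}(\nu_i+1).
\end{equation}
But $\nu_i+1\leq d\leq d^{\,m_i}$ for every $i$. So \eqref{degrees} forces $m_i=1$ and $\nu_i=d-1$ for all $i\in Z$. This is the trivial renormalization, which we excluded.

For a map $\Phi:\M\to\W$, let $f_\lambda$ be the unfolding of the full model map from Lemma \ref{corner}, and put $g_\lambda=\mathcal R\Phi(f_\lambda)$. We reach \eqref{degrees} again.

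Finally, a hybrid conjugacy that is symmetric about the real axis restricts to a conjugacy of the interval maps. Hence real straightening is kneading-preserving, and it cannot be continuous.
\end{proof}

The proof is local: straightening fails to be continuous on every neighborhood of $P_0$ in $\W$. It also applies to two windows with the same model. For example, there is no continuous kneading-preserving map between two cubic swallows with different periods $m_1+m_2$.

\subsection{Hybrid classes do not laminate}\label{S5.2}

\begin{proof}[Proof of Corollary \ref{lamination}]
For each critical point $c$ of $f_0$, choose a real polynomial $q_c$ that equals $1$ at $c$ and vanishes at the other critical points, on $\PC(f_0)$ and at $\pm1$. Put
\[
f_\lambda=f_0+\sum_c\lambda_cq_c.
\]
The matrix $(\partial u_c/\partial\lambda_{c'})$ at $0$ is diagonal, with non-zero entries $(f_0^{k_c-1})'(f_0(c))$. So this unfolding is transversal.

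Choose a cycle $A\subset X\setminus\PC(f_0)$; such cycles were constructed in \S\ref{S4.1}. Let $q$ be a real polynomial that vanishes on $A\cup\PC(f_0)\cup\{\pm1\}$, vanishes to second order at the critical points, and has non-zero derivative at exactly one point of $A$. For small $\varepsilon\neq0$, the map $f^*=f_0+\varepsilon q$ belongs to $\mathcal V$ and has the same critical orbits as $f_0$. By Lemma \ref{basic} it is conjugate to $f_0$. The conjugacy fixes $A$ pointwise, but the two multipliers of $A$ are different.

Suppose that a product structure as in (1) exists, and write $f_\lambda=(t(\lambda),l(\lambda))$. For small $\varepsilon$, the map $f^*$ lies in the plaque of $f_0$, say $f^*=(t(0),l^*)$. Then $g_\lambda=(t(\lambda),l^*)$ is a continuous family with the same kneading data as $f_\lambda$, and $g_0=f^*$. Theorem \ref{rigidity} says that the two multipliers of $A$ agree, a contradiction.

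Suppose that $\pi$ is an assignment as in (2). Apply Theorem \ref{rigidity} with $g_\lambda=\pi(f_\lambda)$, and again with the analogous unfolding of $f^*$. The cycle $A$ then has the same multiplier for $f_0$ as its counterpart has for $\pi(f_0)$, and likewise for $f^*$ and $\pi(f^*)$. The post-critically finite polynomials $\pi(f_0)$ and $\pi(f^*)$ have the same kneading data, so they are equal by Thurston rigidity \cite{MT00}. This is the same contradiction.
\end{proof}

\section{Unlabelled bifurcation diagrams}\label{S6}

Our argument uses the itineraries of both critical points at every parameter. It does not exclude a homeomorphism that matches the bifurcation loci of a window and its model while ignoring these labels. The shadowing time $\nu$ in \S\ref{S3.3} might still be recoverable from coarser information, such as the periods of nearby attracting cycles or the topological entropy. We have not been able to recover it in this way.

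\begin{question}
Can a homeomorphism from a cubic swallow onto its model preserve the bifurcation locus? Can it preserve the topological entropy of the renormalization?
\end{question}

\begin{thebibliography}{HGGYK99}

\bibitem[ALM03]{ALM03}
A.~Avila, M.~Lyubich, and W.~de~Melo.
Regular or stochastic dynamics in real analytic families of unimodal maps.
{\em Invent. Math.}, 154:451--550, 2003.

\bibitem[BvS13]{BvS13}
H.~Bruin and S.~van Strien.
On the structure of isentropes of polynomial maps.
{\em Dyn. Syst.}, 28:381--392, 2013.

\bibitem[CvS23]{CvS23}
T.~Clark and S.~van Strien.
Conjugacy classes of real analytic one-dimensional maps are analytic connected manifolds.
arXiv:2304.00883, 2023.

\bibitem[DH85]{DH85}
A.~Douady and J.~H. Hubbard.
On the dynamics of polynomial-like mappings.
{\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 18:287--343, 1985.

\bibitem[dMvS93]{dMvS93}
W.~de~Melo and S.~van Strien.
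{\em One-dimensional dynamics}.
Springer-Verlag, Berlin, 1993.

\bibitem[Gal93]{Gal93}
J.~A.~C. Gallas.
Structure of the parameter space of the H\'enon map.
{\em Phys. Rev. Lett.}, 70:2714--2717, 1993.

\bibitem[HGGYK99]{HGGYK99}
B.~R. Hunt, J.~A.~C. Gallas, C.~Grebogi, J.~A. Yorke, and H.~Ko\c{c}ak.
Bifurcation rigidity.
{\em Phys. D}, 129:35--56, 1999.

\bibitem[IK12]{IK12}
H.~Inou and J.~Kiwi.
Combinatorics and topology of straightening maps, I: Compactness and bijectivity.
{\em Adv. Math.}, 231:2666--2733, 2012.

\bibitem[IM22]{IM22}
H.~Inou and S.~Mukherjee.
Discontinuity of straightening in anti-holomorphic dynamics: II.
{\em Int. Math. Res. Not.}, 2022. arXiv:2010.01129.

\bibitem[Ino09]{Ino09}
H.~Inou.
Combinatorics and topology of straightening maps II: Discontinuity.
arXiv:0903.4289, 2009.

\bibitem[Ino11]{Ino11}
H.~Inou.
Extending local analytic conjugacies.
{\em Trans. Amer. Math. Soc.}, 363:331--343, 2011.

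\bibitem[Lev14]{Lev14}
G.~Levin.
Perturbations of weakly expanding critical orbits.
In {\em Frontiers in complex dynamics}, pages 163--196. Princeton Univ. Press, 2014.

\bibitem[LSvS19]{LSvS19}
G.~Levin, W.~Shen, and S.~van Strien.
Transversality for critical relations of families of rational maps: an elementary proof.
In {\em New trends in one-dimensional dynamics}. Springer, 2019.

\bibitem[MdM99]{MdM99}
M.~Martens and W.~de~Melo.
The multipliers of periodic points in one-dimensional dynamics.
{\em Nonlinearity}, 12:217--227, 1999.

\bibitem[Mil92]{Mil92}
J.~Milnor.
Remarks on iterated cubic maps.
{\em Experiment. Math.}, 1:5--24, 1992.

\bibitem[MT00]{MT00}
J.~Milnor and C.~Tresser.
On entropy and monotonicity for real cubic maps.
{\em Comm. Math. Phys.}, 209:123--178, 2000.
With an appendix by A.~Douady and P.~Sentenac.

\bibitem[NPT83]{NPT83}
S.~Newhouse, J.~Palis, and F.~Takens.
Bifurcations and stability of families of diffeomorphisms.
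{\em Publ. Math. IH\'ES}, 57:5--71, 1983.

\bibitem[Pal78]{Pal78}
J.~Palis.
A differentiable invariant of topological conjugacies and moduli of stability.
{\em Ast\'erisque}, 51:335--346, 1978.

\bibitem[SS85]{SS85}
M.~Shub and D.~Sullivan.
Expanding endomorphisms of the circle revisited.
{\em Ergodic Theory Dynam. Systems}, 5:285--289, 1985.

\end{thebibliography}

\end{document}
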